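\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Multi-task Peer Prediction Beyond Scoring Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zheng, Yu and Chen characterized the multi-task peer prediction problems with finite report spaces that can be solved by \emph{scoring mechanisms}, which pay for each report separately. For general mechanisms they obtained only a necessary condition. We characterize elicitability by general mechanisms and determine how many tasks it takes.

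First, when the set of possible information structures is closed, a strictly truthful mechanism with finitely many tasks exists if and only if, for some $\eps>0$, there is no \emph{$\eps$-cycle of lies}. For arbitrary sets, the same condition characterizes truthfulness with a uniform margin. When participants report their signals and the set is closed, it reduces to stochastic relevance together with the permutation condition of Zheng, Yu and Chen. It follows that general mechanisms are strictly more powerful than scoring mechanisms.

Second, if there is no $\eps$-cycle and a task has $d$ possible report profiles, then $O(d\eps^{-2}\log(1/\eps))$ tasks suffice, and $O(d\eps^{-1}\log(1/\eps))$ suffice under consistent strategies. For $\eps$ polynomially small in $d$, both bounds are optimal up to absolute constants.
\end{abstract}

\section{Introduction}

A peer prediction mechanism pays for information that cannot be verified by comparing the reports of different participants~\cite{MRZ05}. In the multi-task setting~\cite{DG13,SAFP16}, the participants answer several independent questions of the same kind, and the payments may depend on all the answers. The designer knows only that the information structure lies in some set $M$. For which sets $M$, and which requested reports, can she make truth-telling a strict equilibrium?

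Zheng, Yu and Chen~\cite{ZYC21} posed this question and answered it for scoring mechanisms. These pay a participant a sum of terms, each involving only one of his own reports. Their criterion asks for one power diagram for each marginal distribution of the peers' reports. A general mechanism can also use the \emph{joint} distribution of a participant's reports and his peers' reports. This is harder to analyze, because the participant can change the joint distribution by lying. In particular, he can make one information structure look like another.

We show that the only obstacle is that such imitations may form a cycle, possibly an approximate one. There are two main results.

The first is a characterization with no restriction on the mechanism (Theorem~\ref{thm:main}). A closed problem is elicitable with some finite number of tasks if and only if it has no $\eps$-cycle for some $\eps>0$. Equivalently, there is one power diagram for each joint distribution, and its sites are given by the gradient of a potential that decreases under imitation. For problems that are not closed, the cycle condition characterizes when the loss from lying can be bounded below in proportion to the expected number of false reports. For closed problems in which signals are reported, the necessary condition of~\cite{ZYC21} and stochastic relevance are together sufficient (Corollary~\ref{cor:signals}). This gives a set of three distributions that a general mechanism can handle and no scoring mechanism can, however many tasks it uses. For general reports we show that excluding exact cycles is not enough, and that no decidable criterion exists (Theorem~\ref{thm:undec}).

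The second result is the optimal worst-case number of tasks (Theorems~\ref{thm:upper} and~\ref{thm:lower}). For problems with $d$ report profiles and no $\eps$-cycle, with $\eps$ polynomially small in $d$, it is
\[
\Theta\!\left(\frac{d}{\eps^{2}}\log\frac1\eps\right)\ \text{in general},
\qquad
\Theta\!\left(\frac{d}{\eps}\log\frac1\eps\right)\ \text{under consistent strategies}.
\]
For scoring mechanisms, it makes no difference whether a participant must use the same strategy on all tasks~\cite[Theorem 4.1]{ZYC21}. For general mechanisms this assumption saves a factor of $1/\eps$.

\subsection{Related work}

The closest work is~\cite{ZYC21}, whose model we use and whose results we recall in Section~\ref{sec:pre}. It extends the single-task characterization of Frongillo and Witkowski~\cite{FW17}. We know of no later characterization for general multi-task mechanisms.

\paragraph{Multi-task setting}
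Kong and Schoenebeck~\cite{KS19} proposed paying an information measure that decreases under garbling. Our potential for signals is of this kind. Kong's determinant mechanism~\cite{Kong20} uses finitely many tasks and is not a scoring mechanism, but it does not penalize relabeling. Schoenebeck and Yu~\cite{SY20} treat all stochastically relevant priors, with an additive error in the incentives. Frongillo~\cite{Fro26} studies the determinant mechanism under strategies that depend on the whole signal vector, which lie outside the model of~\cite{ZYC21}.

\paragraph{Number of tasks}
Aznag et al.~\cite{ABC26} and Kong~\cite{Kong26} give sharp task bounds for payments that are weakly truthful for \emph{every} distribution and vanish in expectation at independence. With $m$ signals on each side, $2m$ tasks are needed, and with unequal signal sets the expected payment of the participant with more signals must be zero~\cite{Kong26}. Our bounds concern strict truthfulness on a given set $M$, for arbitrary report functions.

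\paragraph{Techniques}
Building payments from longest paths goes back to Rochet~\cite{Roc87}. The principle that a Lyapunov function exists when there are no approximate cycles is due to Conley~\cite{Con78}; see Bernard and Suhr~\cite{BS18} for cone fields. Proposition~\ref{prop:dual} is an instance of the duality between incentives and detection studied by Rahman~\cite{Rah12}. We also use Moser's flow argument~\cite{Mos65}, needle polynomials~\cite{KS92}, and the standard simulation of Turing machines by piecewise affine maps~\cite{BBKPT01,Kari16}.

\section{Problem Description}

There are $n\ge2$ participants. Participant $i$ has a finite signal set $\cS_i$ and a finite report set $\cR_i$. A \emph{problem} $\langle\f,M\rangle$ consists of a set $M$ of information structures and a truthful report function $f_{i,\mu}:\cS_i\to\cR_i$ for each $i$ and $\mu\in M$. Each $\mu$ specifies a joint distribution of the signals, and the signals on the $T$ tasks are independent draws from it. The participants know $\mu$, while the designer knows only $M$. We assume that every signal has positive probability under every $\mu\in M$, since a misreport at a null signal cannot be penalized. A mechanism pays each participant an arbitrary function of all the reports.

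Whether truth-telling is a strict equilibrium can be checked one participant at a time, with the others truthful. So we fix $i$ and drop it from the notation. Let $y\in\cY=\prod_{j\ne i}\cR_j$ be the peers' truthful reports on one task, and let $q_s\in\Delta(\cY)$ be the posterior of $y$ given signal $s$ under $\mu$. We identify $\cR\times\cY$ matrices with vectors in $\R^d$, where $d=\prod_j|\cR_j|$. All norms are Euclidean.

A \emph{strategy} is a map $\sigma:\cS\to\Delta(\cR)$. It produces the joint report distribution
\[
A_\mu^\sigma(r,y)=\sum_s\sigma(r\mid s)\,\mu(s,y).
\]
We write $A_\mu$ for this matrix when $\sigma$ is truthful.

\begin{definition}[Lies]
The \emph{size} $\lambda(\mu,\sigma)$ is the probability that $\sigma$ makes a false report under $\mu$. The \emph{displacement} is $D(\mu,\sigma)=A_\mu^\sigma-A_\mu$. A \emph{lie} is a pair $(\mu,\sigma)$ of positive size.
\end{definition}

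With $\mathbf e_r$ denoting the unit vectors of $\R^{\cR}$, we have
\begin{equation}\label{eq:D}
D(\mu,\sigma)=\sum_s\sum_{r\ne f_\mu(s)}\mu(s)\,\sigma(r\mid s)\,(\mathbf e_r-\mathbf e_{f_\mu(s)})\,q_s^\top .
\end{equation}
The coefficients sum to $\lambda$, so $\|D\|\le\sqrt2\,\lambda$.

As in~\cite{ZYC21}, the participant chooses one strategy per task and applies the strategies independently. A \emph{deviation} is a tuple $(\mu,\sigma_1,\dots,\sigma_T)$ in which some $\sigma_t$ is not truthful. It is \emph{consistent} if $\sigma_1=\dots=\sigma_T$. Its \emph{loss} is the expected payment of truth-telling minus that of the deviation, both under $\mu$.

\begin{definition}[Elicitability]
A problem is \emph{elicitable with $T$ tasks} if some $T$-task mechanism gives every deviation of every participant a positive loss. It is \emph{uniformly elicitable with $T$ tasks} if the loss can be made at least $\frac cT\sum_t\lambda(\mu,\sigma_t)$ for a constant $c>0$. We add \emph{under consistent strategies} when only consistent deviations are considered. If $T$ is not mentioned, it may be any finite number.
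\end{definition}

\begin{definition}[Closed problems]
A problem is \emph{closed} if, for each participant, the pairs $\big((\mu(s,y))_{s,y},\,f_\mu\big)$ with $\mu\in M$ form a closed subset of $\Delta(\cS\times\cY)\times\cR^{\cS}$.
\end{definition}

Every problem with finite $M$ is closed. So is every problem in which $M$ is a closed set of signal distributions and $\f$ does not depend on $\mu$.

\section{Preliminary}\label{sec:pre}

This section recalls the results of~\cite{ZYC21} and records some elementary facts.

\subsection{Characterization for scoring mechanisms}

A \emph{power diagram} has a site $v^r\in\R^{\cY}$ and a weight $w^r\in\R$ for each $r\in\cR$. Its cell $r$ is the set of $q$ for which $r$ uniquely minimizes $\langle q,v^r\rangle-w^r$. The cells are convex and disjoint. We say that the diagram \emph{fits} $\mu$ if $q_s$ lies in cell $f_\mu(s)$ for every $s$. A \emph{scoring mechanism} pays $\sum_tp_t(r_t,y_1,\dots,y_T)$.

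\begin{theorem}[{\cite[Theorem 4.4]{ZYC21}}]\label{thm:zyc}
A problem is elicitable by a scoring mechanism with $T$ tasks if and only if, for each participant,
\begin{enumerate}[label=(\arabic*),nosep]
\item for every marginal distribution $u$ of $y$, one power diagram fits all $\mu\in M$ with that marginal, and
\item the sites and weights of these diagrams can be chosen as affine functions of $u^{\otimes(T-1)}$.
\end{enumerate}
\end{theorem}

For general mechanisms, \cite[Theorem 4.7]{ZYC21} gives a necessary condition, which we call the \emph{permutation condition}: no permutation of the rows other than the identity carries $A_\mu$ to $A_{\mu'}$ with $\mu,\mu'\in M$.

\subsection{General payment rules}

A participant's payment rule is a tensor $p\in(\R^d)^{\otimes T}$, and his expected payment is $\langle p,A_\mu^{\sigma_1}\otimes\dots\otimes A_\mu^{\sigma_T}\rangle$. Under a consistent strategy this equals $G_p(A_\mu^\sigma)$, where
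\[
G_p(X)=\langle p,X^{\otimes T}\rangle .
\]
Conversely, every polynomial of degree at most $T$ agrees on distributions with some $G_p$: multiply each monomial by a suitable power of the sum of the entries.

\begin{lemma}\label{lem:closed}
A closed problem that is elicitable with $T$ tasks is uniformly elicitable with $T$ tasks.
\end{lemma}
\begin{proof}
Fix a function $f:\cS\to\cR$ and $T$ deterministic strategies, not all equal to $f$. The loss is continuous and positive on the compact set of matrices $(\mu(s,y))$ with $f_\mu=f$. There are finitely many such choices, so all deterministic deviations lose at least some $c>0$. Hence the loss is at least $\frac cT\sum_t\lambda(\mu,\sigma_t)$ for all deterministic strategies. Both sides are affine in each $\sigma_t$, so the inequality extends to randomized strategies.
\end{proof}

\section{Elicitability by General Mechanisms}\label{sec:char}

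We begin with a dual criterion for a fixed number of tasks, and then give the characterization in terms of a single task. After that we apply it to signals and show that it cannot be simplified in general.

\subsection{A fixed number of tasks}

The \emph{effect} of a deviation is the tensor $\Gamma=A_\mu^{\sigma_1}\otimes\dots\otimes A_\mu^{\sigma_T}-A_\mu^{\otimes T}$. Let $\mathcal C$ be the closed convex cone generated by the effects of all deviations of the participant.

\begin{proposition}\label{prop:dual}
An arbitrary problem is elicitable with $T$ tasks if and only if no participant has a deviation with $-\Gamma\in\mathcal C$.
\end{proposition}
\begin{proof}
A strictly truthful $p$ is nonpositive on $\mathcal C$ and positive on each $-\Gamma$. Conversely, choose $p_1,\dots,p_m$ in the polar cone $\mathcal C^\circ$ that form a basis of its span, and let $p=\sum_jp_j$. Then $\langle p,\Gamma\rangle\le0$ for each effect $\Gamma$. Equality forces $\langle p_j,\Gamma\rangle=0$ for all $j$, and hence $-\Gamma\in\mathcal C^{\circ\circ}=\mathcal C$.
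\end{proof}

This criterion is exact, but it lives in dimension $d^T$ and does not say which problems become elicitable as $T$ grows. The next one lives in dimension $d$.

\subsection{Characterization of elicitable problems}

Suppose that lies $(\mu_1,\sigma_1),\dots,(\mu_L,\sigma_L)$ satisfy $A_{\mu_j}^{\sigma_j}=A_{\mu_{j+1}}$, with indices modulo $L$. We call this an \emph{exact cycle}. No mechanism deters all these lies, because $G_p$ would have to decrease all the way around. The right condition also excludes cycles with small errors.

\begin{definition}[$\eps$-cycles]
For $X,X'\in\R^d$, we call $X\to X'$ an \emph{$\eps$-step of size $\lambda$} if some lie $(\mu,\sigma)$ of size $\lambda$ satisfies
\[
\|X-A_\mu\|<\eps\qquad\text{and}\qquad\|X'-X-D(\mu,\sigma)\|<\eps\lambda .
\]
An \emph{$\eps$-chain} is a sequence of $\eps$-steps $X_1\to\dots\to X_{L+1}$. It is an \emph{$\eps$-cycle} if $L\ge1$ and $X_{L+1}=X_1$. A problem is \emph{$\eps$-acyclic} if no participant has an $\eps$-cycle.
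\end{definition}

The next definition is the counterpart of the diagrams in Theorem~\ref{thm:zyc}.

\begin{definition}[Potentials]
A \emph{potential} for a participant is a continuously differentiable function $\Phi$ on an open set containing $K=\{A_\mu:\mu\in M\}$ such that
\begin{enumerate}[label=(P\arabic*),nosep]
\item for each $\mu\in M$, the power diagram with zero weights whose sites are the rows of $-\nabla\Phi(A_\mu)$ fits $\mu$;
\item $\Phi(A_\mu^\sigma)<\Phi(A_\mu)$ for every lie $(\mu,\sigma)$ with $A_\mu^\sigma\in K$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
For every problem, the following are equivalent.
\begin{enumerate}[label=(\arabic*),nosep]
\item It is uniformly elicitable.
\item It is uniformly elicitable under consistent strategies.
\item It is $\eps$-acyclic for some $\eps>0$.
\end{enumerate}
For a closed problem, they are also equivalent to each of the following.
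\begin{enumerate}[label=(\arabic*),nosep,start=4]
\item It is elicitable.
\item Every participant has a potential.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). The implication from (3) to (1) is Theorem~\ref{thm:upper}, which we prove independently in Section~\ref{sec:tasks}.

\emph{(2) implies (3).} The polynomial $G=G_p$ satisfies
\begin{equation}\label{eq:margin}
G(A_\mu+D)-G(A_\mu)\le-c\lambda
\end{equation}
for every lie. Let $H\ge1$ bound its gradient and Hessian on the ball of radius $3$, and let $\eps<\min\{1,c/(3H)\}$. For an $\eps$-step $X\to X'$ we have $|G(X')-G(X+D)|\le H\eps\lambda$. Moreover, $G(X+D)-G(X)$ differs from the left side of~\eqref{eq:margin} by at most $H\eps\|D\|$. So $G(X')-G(X)\le(3H\eps-c)\lambda<0$, and there is no $\eps$-cycle.

Now let the problem be closed. Then (1) and (4) are equivalent by Lemma~\ref{lem:closed}.

\emph{(2) implies (5).} Take $\Phi=G$. Inequality~\eqref{eq:margin} gives (P2). Apply it to the lie that reports $r\ne f_\mu(s)$ with probability $\tau$ at signal $s$ and is otherwise truthful. Letting $\tau\to0$ gives $\langle\nabla G(A_\mu),(\mathbf e_r-\mathbf e_{f_\mu(s)})q_s^\top\rangle\le-c$, which proves (P1).

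\emph{(5) implies (3).} The set $K$ is compact, and every point of an $\eps$-cycle is within $\eps$ of it. Suppose that some participant has $\eps_m$-cycles with $\eps_m\to0$. For large $m$, such a cycle lies in the domain of $\Phi$, so it contains a step $X_m\to X_m'$ with $\Phi(X_m')\ge\Phi(X_m)$. Let $(\mu_m,\sigma_m)$ be the lie of this step and $\lambda_m$ its size. By closedness we may pass to a subsequence along which $\sigma_m\to\sigma$, $\mu_m(s,y)\to\mu(s,y)$ and $f_{\mu_m}=f_\mu$ for some $\mu\in M$. Then $X_m\to A_\mu$ and $X_m'\to A_\mu^\sigma$, and the latter limit lies in $K$.

If $\lambda(\mu,\sigma)>0$, this contradicts (P2). Otherwise $X_m'\to A_\mu$ as well. The posteriors converge because $\mu(s)>0$ for all $s$. By~\eqref{eq:D}, along a further subsequence $(X_m'-X_m)/\lambda_m$ converges to a convex combination $V$ of the matrices $(\mathbf e_r-\mathbf e_{f_\mu(s)})q_s^\top$ with $r\ne f_\mu(s)$. The mean value theorem gives
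\[
0\le\frac{\Phi(X_m')-\Phi(X_m)}{\lambda_m}\longrightarrow\langle\nabla\Phi(A_\mu),V\rangle ,
\]
but the limit is negative by (P1).
\end{proof}

\subsection{The sufficiency of the condition}

To show that a closed problem is elicitable, it is now enough to find a potential, and the potential need not be a polynomial. When signals are reported, a single function always serves. Call $\mu$ \emph{stochastically relevant} for a participant if his posteriors $q_s$ are pairwise distinct.

\begin{corollary}\label{cor:signals}
Consider a closed problem with $\cR_i=\cS_i$ and $f_{i,\mu}(s)=s$ for all $i$ and $\mu$. It is elicitable if and only if, for each participant, every $\mu\in M$ is stochastically relevant and the permutation condition holds. The same is true under consistent strategies.
\end{corollary}

\begin{proof}
Both conditions are necessary even under consistent strategies. If $q_s=q_{s'}$ with $s\ne s'$, exchanging equal probability masses between $s$ and $s'$ is a lie with $D=0$, which is an exact cycle. If a permutation carries $A_\mu$ to $A_{\mu'}$, then it and its inverse form an exact cycle.

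For sufficiency, write $X_r$ for row $r$ of $X$. On matrices with positive row sums, let
\[
\Phi(X)=\sum_r\frac{\|X_r\|^2}{\sum_yX(r,y)} .
\]
Row $r$ of $\nabla\Phi(A_\mu)$ is $2q_r-\|q_r\|^2\mathbf 1$. Its inner product with $q_s$ is $\|q_s\|^2-\|q_r-q_s\|^2$, which is uniquely maximized at $r=s$. This is (P1).

For (P2), suppose that $A_\mu^\sigma=A_{\mu'}$, and let $q_r'$ be the posteriors under $\mu'$. Then $q_r'$ is the conditional mean of $q_s$ given that $\sigma$ reports $r$, so
\[
\Phi(A_\mu)-\Phi(A_{\mu'})=\sum_{s,r}\mu(s)\,\sigma(r\mid s)\,\|q_s-q_r'\|^2 .
\]
If this is zero, stochastic relevance implies that no report is used by two different signals. There are as many reports as signals, so $\sigma$ is a permutation. By the permutation condition it is the identity, which is not a lie.
\end{proof}

\begin{example}[Scoring mechanisms are weaker]
Two participants report their signals, and $M$ consists of
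\[
\frac1{24}\begin{pmatrix}5&4&3\\3&4&5\end{pmatrix},\qquad
\frac1{24}\begin{pmatrix}2&6&4\\6&2&4\end{pmatrix},\qquad
\frac1{24}\begin{pmatrix}4&1&7\\4&7&1\end{pmatrix}.
\]
Each matrix has uniform marginals, distinct rows and distinct columns, and the three largest entries differ. So the problem is elicitable by Corollary~\ref{cor:signals}. However, with weights $\frac6{11},\frac3{11},\frac2{11}$, the first rows and the second rows have the same average. Since cells are convex and disjoint, no power diagram for the row participant fits all three distributions. By Theorem~\ref{thm:zyc}, no scoring mechanism works for any $T$.
\end{example}

\subsection{The necessity of the condition}

In Corollary~\ref{cor:signals}, only exact cycles of length at most two matter. One might hope that exact cycles, or some other checkable obstruction, settle every closed problem. This is false.

\begin{theorem}\label{thm:undec}
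Consider closed problems with two participants, where $|\cS_1|=4$, $|\cR_1|=2$, $|\cS_2|=|\cR_2|=5$, and $\f$ does not depend on $\mu$.
\begin{enumerate}[label=(\alph*),nosep]
\item Some such problem has no exact cycle and is not elicitable.
\item It is undecidable whether such a problem is elicitable, when $M$ is given by a Boolean combination of polynomial inequalities with rational coefficients.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:undec}. Closedness also cannot be dropped from the second half of Theorem~\ref{thm:main}.

\begin{example}\label{ex:open}
Let $B_x=\frac14\left(\begin{smallmatrix}1+x&1-x\\1-x&1+x\end{smallmatrix}\right)$, and let signals be reported. The set $\{B_x:0<x\le\frac12\}$ is elicitable by paying for agreement. Yet reversing the signal is a lie with $\lambda=1$ and $\|D\|=x$, so $B_x\to B_x$ is an $\eps$-cycle when $x<\eps$.

On the other hand, the set $\{B_x:x=-\frac12\text{ or }\frac14\le x<\frac12\}$ has the potential of Corollary~\ref{cor:signals} and is not elicitable. Strict truthfulness requires $G_p(B_x)>G_p(B_{-x})$ on this set, and letting $x\to\frac12$ contradicts the case $x=-\frac12$.
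\end{example}

\section{The Number of Tasks}\label{sec:tasks}

We now construct the mechanisms promised by Theorem~\ref{thm:main}, and show that in the worst case they use the optimal number of tasks.

\subsection{Mechanisms for acyclic problems}

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for $0<\eps\le\frac12$, every $\eps$-acyclic problem is
\begin{enumerate}[label=(\alph*),nosep]
\item uniformly elicitable with any $T\ge Cd\eps^{-2}\log(1/\eps)$ tasks;
\item uniformly elicitable under consistent strategies with any $T\ge Cd\eps^{-1}\log(1/\eps)$ tasks.
\end{enumerate}
\end{theorem}

The idea is to value a report distribution by the total amount of lying that a chain starting there can contain. Each lie then uses up part of this value. Put
\[
\Lambda=3(7/\eps)^d,\qquad\kappa=4\Lambda/\eps,
\]
and note that $\log\kappa=O(d\log(1/\eps))$.

\begin{lemma}\label{lem:budget}
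If the participant has no $\eps$-cycle, there is a $\kappa$-Lipschitz function $g:\R^d\to[0,\Lambda]$ such that $g(X)-g(X')\ge\lambda$ for every $(\eps/4)$-step $X\to X'$ of size $\lambda$.
\end{lemma}

\begin{proof}
Consider an $(\eps/2)$-chain $X_1\to\dots\to X_{L+1}$ with sizes $\lambda_j$ and total size $\Sigma\ge1$. Its endpoints are more than $\eps/2$ apart, since otherwise the points
\[
X_j+\frac{\lambda_1+\dots+\lambda_{j-1}}{\Sigma}\,(X_1-X_{L+1})
\]
would form an $\eps$-cycle.

Now cut an arbitrary $(\eps/2)$-chain into consecutive blocks of total size in $[1,2)$ and a remainder of size less than $1$. The first points of the blocks are pairwise more than $\eps/2$ apart and have norm at most $1+\eps/2$. Comparing volumes, there are at most $(4/\eps+3)^d\le(7/\eps)^d$ blocks. So the total size of the chain is at most $\Lambda$.

Let $g_0(X)\in[0,\Lambda]$ be the supremum of the total sizes of $(\eps/2)$-chains starting at $X$, including the empty chain. Then $g_0(X)\ge g_0(X')+\lambda$ for every $(\eps/2)$-step of size $\lambda$. Define
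\[
g(X)=\inf_z\big\{g_0(X+z)+\kappa\|z\|\big\}.
\]
This function is $\kappa$-Lipschitz with values in $[0,\Lambda]$, and the infimum may be restricted to $\|z\|\le\eps/4$. Translating an $(\eps/4)$-step by such a $z$ gives an $(\eps/2)$-step of the same size. The claim follows.
\end{proof}

The mechanism for part (a) evaluates $g$ at the empirical distribution of the reports plus noise. A single false report moves the empirical distribution in a random direction, which can be far from the direction of $D$. The next lemma shows that the noise absorbs this randomness.

Let $Z$ be independent of the tasks, with density $\phi(z)\propto\exp(-\sqrt{1+\beta^2\|z\|^2})$ on $\R^d$. Then $\log\phi$ is smooth and $\beta$-Lipschitz. Fix a deviation. Let $\xi_t$ and $\xi_t'$ be the indicator matrices of the truthful and the actual report profile on task $t$, and put
\[
U=Z+\frac1T\sum_t\xi_t,\qquad U'=Z+\frac1T\sum_t\xi_t'.
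\]
Let $\lambda_t$ and $D_t$ be the size and displacement of $(\mu,\sigma_t)$. Their averages $\bar\lambda$ and $\bar D$ are the size and displacement of the lie $(\mu,\frac1T\sum_t\sigma_t)$.

\begin{lemma}\label{lem:coupling}
If $T\ge2\beta$, there is a continuous map $\Psi:\R^d\to\R^d$ such that $\Psi(U)$ has the distribution of $U'$ and $\|\Psi(x)-x-\bar D\|\le8\beta\bar\lambda/T$ for all $x$.
\end{lemma}

\begin{proof}
Let $w_t=\xi_t'-\xi_t-D_t$. Then $\E w_t=0$ and $\E\|w_t\|\le2\sqrt2\,\lambda_t$. For $\tau\in[0,1]$, define
\[
W_\tau=\frac1T\sum_t(\xi_t+\tau w_t),\qquad
\rho_\tau(x)=\E\,\phi(x-W_\tau),\qquad
v_\tau(x)=\frac{\sum_t\E[w_t\,\phi(x-W_\tau)]}{T\rho_\tau(x)} .
\]
These expectations are finite sums, and $\rho_\tau$ is the density of $Z+W_\tau$. Differentiating gives
\begin{equation}\label{eq:cont}
\partial_\tau\rho_\tau+\operatorname{div}(\rho_\tau v_\tau)=0 .
\end{equation}

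To bound $v_\tau$, write $\E_t$ for expectation conditional on all tasks other than $t$, and put $m=\E_t\,\phi(x-W_\tau)$. The vector $\xi_t+\tau w_t=(1-\tau)\xi_t+\tau\xi_t'-\tau D_t$ lies in a fixed translate of the probability simplex. So, given the other tasks, $W_\tau$ ranges over a set of diameter at most $\sqrt2/T$. Hence
\[
|\phi(x-W_\tau)-m|\le\big(e^{\sqrt2\beta/T}-1\big)m\le2\sqrt2\,\beta m/T .
\]
Since $\E_tw_t=0$, it follows that $\|\E_t[w_t\,\phi(x-W_\tau)]\|\le8\beta\lambda_tm/T$. Taking expectations and summing over $t$ gives $\|v_\tau(x)\|\le8\beta\bar\lambda/T$.

The field $v_\tau$ is smooth and bounded, so it generates a flow of diffeomorphisms $\psi_\tau$ of $\R^d$. By~\eqref{eq:cont}, the quantity $\rho_\tau(\psi_\tau(x))\det\nabla\psi_\tau(x)$ does not depend on $\tau$. Thus $\psi_1(U)$ has density $\rho_1$, which is the density of $U'-\bar D$. Take $\Psi=\psi_1+\bar D$.
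\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
(a) Let $\beta=\eps T/40$. If the empirical distribution of the report profiles is $\widehat A$, pay the participant
\[
\E_Z\,g(\widehat A+Z).
\]
By Lemma~\ref{lem:coupling}, the loss of a deviation is $\E[g(U)-g(\Psi(U))]$, and $\|\Psi(U)-U-\bar D\|\le\eps\bar\lambda/5$. If $\|U-A_\mu\|<\eps/4$, then $U\to\Psi(U)$ is an $(\eps/4)$-step of size $\bar\lambda$. In all cases $\|\Psi(U)-U\|\le2\bar\lambda$. Writing $\eta=\Pr[\|U-A_\mu\|\ge\eps/4]$, Lemma~\ref{lem:budget} shows that the loss is at least
\[
(1-\eta)\bar\lambda-2\kappa\eta\bar\lambda\ge(1-3\kappa\eta)\bar\lambda .
\]

It remains to bound $\eta$. From $\beta\|z\|\le\sqrt{1+\beta^2\|z\|^2}\le1+\beta\|z\|$ we get $\E e^{\beta\|Z\|/2}\le e\,2^d$. By Markov's inequality, $\Pr[\|Z\|\ge\eps/8]\le e\,2^de^{-\eps^2T/640}$. Next, $\|\frac1T\sum_t\xi_t-A_\mu\|$ has mean at most $T^{-1/2}\le\eps/16$, and it changes by at most $\sqrt2/T$ when one task changes. By McDiarmid's inequality, it reaches $\eps/8$ with probability at most $e^{-\eps^2T/256}$. For $C$ large enough, these bounds give $\eta\le1/(6\kappa)$. The loss is then at least $\bar\lambda/2$.

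(b) Let $\delta=\eps/4$ and $\tilde g(X)=\min\{g(X),\Lambda\max(0,3-\|X\|)\}$. This function is $\kappa$-Lipschitz, equals $g$ for $\|X\|\le2$, and vanishes for $\|X\|\ge3$. Let $\mathrm{Ch}_N$ be the Chebyshev polynomial of degree $N=\lfloor T/4\rfloor$, and define
\[
Q(z)=\mathrm{Ch}_N\Big(1+\frac{\delta^2-\|z\|^2}{16}\Big)^2,\qquad
G(X)=\int\tilde g(w)\,Q(w-X)\,dw .
\]
Then $G$ is a polynomial of degree at most $T$, so it is the expected payment of some rule. For a distribution $X$ we have $G(X)=\int_{\|z\|\le4}\tilde g(X+z)Q(z)\,dz$.

The kernel $Q$ is nonnegative, and $Q\le1$ for $\delta\le\|z\|\le4$. For $\|z\|\le\delta/2$, the inequality $\mathrm{Ch}_N(1+x)\ge\frac12(1+\sqrt{2x})^N$ gives $Q\ge\frac14(1+\delta/4)^{2N}$. For a lie, the difference $\tilde g(A_\mu+z)-\tilde g(A_\mu^\sigma+z)$ is at least $\lambda$ when $\|z\|<\delta$, and it is always at least $-2\kappa\lambda$. With $V_d$ the volume of the unit ball,
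\[
G(A_\mu)-G(A_\mu^\sigma)\ge\lambda V_d\Big[\tfrac14(\delta/2)^d(1+\delta/4)^{2N}-2\kappa\,4^d\Big].
\]
The bracket is positive when $T\ge Cd\eps^{-1}\log(1/\eps)$ and $C$ is large enough.
\end{proof}

\subsection{Impossibility with fewer tasks}

One family of problems shows that both bounds are optimal, even if no uniform margin is required.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. For every even $d\ge12$ and every $0<\eps\le cd^{-8}$, there is a closed $\eps$-acyclic problem with two participants and $d$ report profiles such that
\begin{enumerate}[label=(\alph*),nosep]
\item it is not elicitable with fewer than $cd\eps^{-2}\log(1/\eps)$ tasks;
\item it is not elicitable under consistent strategies with fewer than $cd\eps^{-1}\log(1/\eps)$ tasks.
\end{enumerate}
\end{theorem}

The construction forces the expected payment to decrease through $\eps^{-\Omega(d)}$ levels, so some two consecutive levels are very close. For each such pair, it traps the payment between them on annuli with holes of radius $O(\eps)$. At the centers of the holes, it forces the payment above or below all the levels. A polynomial needs a large degree to do this. Non-consistent deviations also restrict its growth in complex directions, which gives the second factor of $1/\eps$. The proof is in Appendix~\ref{app:lower}.

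\section{Discussion}

We characterized elicitability by general mechanisms for closed problems, and uniform elicitability for all problems. We also found the worst-case number of tasks in both strategy models.

Several questions remain. For strict truthfulness without a margin on sets that are not closed, our only exact criterion is Proposition~\ref{prop:dual}. Example~\ref{ex:open} shows that a geometric one would need a different form. The problems in Theorem~\ref{thm:lower} merge four signals into two reports, so fewer tasks may suffice when signals are reported. Our payments may be large, and we do not claim that they are efficiently computable. Finally, we have not treated infinite report spaces or the joint-task strategies of~\cite{Fro26}.

\begin{thebibliography}{99}

\bibitem{ABC26} A.~Aznag, R.~Bowers, R.~Cummings, J.~Hartline, M.~vonAllmen, and B.~Waggoner. Sample complexity of peer prediction. arXiv:2608.16838, 2026.

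\bibitem{BS18} P.~Bernard and S.~Suhr. Lyapounov functions of closed cone fields: from Conley theory to time functions. \emph{Communications in Mathematical Physics}, 359, 2018.

\bibitem{BBKPT01} V.~D. Blondel, O.~Bournez, P.~Koiran, C.~H. Papadimitriou, and J.~N. Tsitsiklis. Deciding stability and mortality of piecewise affine dynamical systems. \emph{Theoretical Computer Science}, 255:687--696, 2001.

\bibitem{Con78} C.~Conley. \emph{Isolated Invariant Sets and the Morse Index}. American Mathematical Society, 1978.

\bibitem{DG13} A.~Dasgupta and A.~Ghosh. Crowdsourced judgement elicitation with endogenous proficiency. In \emph{WWW}, 2013.

\bibitem{Fro26} R.~Frongillo. Joint-task truthfulness of the DMI mechanism. arXiv:2606.19618, 2026.

\bibitem{FW17} R.~Frongillo and J.~Witkowski. A geometric perspective on minimal peer prediction. \emph{ACM Transactions on Economics and Computation}, 5(3), 2017.

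\bibitem{Hoo66} P.~K. Hooper. The undecidability of the Turing machine immortality problem. \emph{Journal of Symbolic Logic}, 31, 1966.

\bibitem{Kari16} J.~Kari. Piecewise affine functions, Sturmian sequences and Wang tiles. \emph{Fundamenta Informaticae}, 145(3):257--277, 2016.

\bibitem{Kong20} Y.~Kong. Dominantly truthful multi-task peer prediction with a constant number of tasks. In \emph{SODA}, 2020.

\bibitem{Kong26} Y.~Kong. Limits of finite-sample dependence measures under data processing inequality. arXiv:2606.14225, 2026.

\bibitem{KS19} Y.~Kong and G.~Schoenebeck. An information theoretic framework for designing information elicitation mechanisms that reward truth-telling. \emph{ACM Transactions on Economics and Computation}, 7(1), 2019.

\bibitem{KS92} A.~Kro\'o and J.~J. Swetits. On density of interpolation points, a Kadec-type theorem, and Saff's principle of contamination in $L_p$-approximation. \emph{Constructive Approximation}, 8, 1992.

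\bibitem{MRZ05} N.~Miller, P.~Resnick, and R.~Zeckhauser. Eliciting informative feedback: The peer-prediction method. \emph{Management Science}, 51(9), 2005.

\bibitem{Mos65} J.~Moser. On the volume elements on a manifold. \emph{Transactions of the American Mathematical Society}, 120, 1965.

\bibitem{Rah12} D.~Rahman. But who will monitor the monitor? \emph{American Economic Review}, 102(6), 2012.

\bibitem{Roc87} J.-C. Rochet. A necessary and sufficient condition for rationalizability in a quasi-linear context. \emph{Journal of Mathematical Economics}, 16, 1987.

\bibitem{SY20} G.~Schoenebeck and F.-Y. Yu. Learning and strongly truthful multi-task peer prediction: A variational approach. arXiv:2009.14730, 2020.

\bibitem{SAFP16} V.~Shnayder, A.~Agarwal, R.~Frongillo, and D.~C. Parkes. Informed truthfulness in multi-task peer prediction. In \emph{EC}, 2016.

\bibitem{ZYC21} S.~Zheng, F.-Y. Yu, and Y.~Chen. The limits of multi-task peer prediction. In \emph{EC}, 2021. arXiv:2106.03176.

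\end{thebibliography}

\appendix

\section{A family of two-participant problems}\label{app:embed}

Both negative results use a construction that turns directed segments into lies. Let $k\ge3$ and $d=2k+4$. Participant 1 has signals $\{1,2,3,4\}$ and reports $\{0,1\}$. Participant 2 is asked for her signal, which lies in $[k]\cup\{\bullet,\circ\}$.

Define $u\in\R^k$ by $u_1=u_2=\frac18$ and $u_y=\frac1{4(k-2)}$ for $y\ge3$, so that $\sum_yu_y=\frac12$. Let
\[
I_1=[0.38,0.42],\qquad I_2=[0.44,0.48],\qquad
I_y=\Big[\frac12+\frac{2y-1}{16k},\ \frac12+\frac{2y}{16k}\Big]\quad(3\le y\le k).
\]
These intervals lie in $[\frac38,\frac58]$. The box $\mathcal B=\prod_yu_yI_y\subset\R^k$ has two sides of length $1/200$, and its other sides have length at least $1/(64k^2)$.

An \emph{arrow} is a pair $(a,b)\in\mathcal B^2$, with \emph{tail} $a$. It defines the following joint distribution of the signals.
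\[
\begin{array}{ccccc}
\toprule
\text{signal of participant 1}&\text{truthful report}&y\in[k]&\bullet&\circ\\
\midrule
1&1&u/4-(b-a)/2&1/12&1/12\\
2&0&u/4+(b-a)/2&1/12&1/12\\
3&1&(a+b)/2-u/4&1/12&0\\
4&0&3u/4-(a+b)/2&0&1/12\\
\bottomrule
\end{array}
\]
The four vectors in the third column lie between $u/8$ and $3u/8$, and all the probabilities sum to one. Let $J(x)$ be the matrix with row $(x,\frac16,\frac1{12})$ for report $1$ and row $(u-x,\frac1{12},\frac16)$ for report $0$. Truth-telling produces $J(a)$. The \emph{swap}, which misreports at signals $1$ and $2$ only, produces $J(b)$. A compact set of arrows defines a closed problem.

\begin{lemma}\label{lem:embed}
The problem defined by a compact set of arrows has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Participant 2 has no $\eps$-cycle for $\eps\le1/(20d^3)$.
\item Let $p$ be a $T$-task payment rule for participant 1, and let $P(x)=G_p(J(x))$. If all consistent deviations have positive loss, then $P(a+z(b-a))<P(a)$ for every arrow and all $0<z\le1$. If all deviations have positive loss, then the polynomial $P(a)-P(a+z(b-a))$ is moreover a nonnegative combination of the polynomials $z^l(1-z)^{T-l}$, $0\le l\le T$.
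\item Consider an $\eps$-cycle of participant 1 with $\eps\le1/34$. Let $(a_j,b_j)$ be the arrow of its $j$th lie, and let $t_j\in[0,1]$ be the average of that lie's misreport probabilities at signals $1$ and $2$. Then $\sum_jt_j>0$, and there are cyclically indexed points $x_j\in\R^k$ with
\begin{align}
\|x_j-a_j\|&\le60\eps,\label{eq:E1}\\
\|a_{j+1}-a_j-t_j(b_j-a_j)\|&\le60\eps,\label{eq:E2}\\
\textstyle\sum_j\|x_{j+1}-x_j-t_j(b_j-a_j)\|&\le\textstyle60\eps\sum_jt_j.\label{eq:E3}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $r_1$ be the report of participant 1. Participant 2's posterior probability that $r_1=1$ lies in $I_y$ at signal $y\in[k]$. It is $\frac23$ at $\bullet$ and $\frac13$ at $\circ$. These $k+2$ sets are separated by gaps of length at least $1/(20k)$. Number them from left to right, and let $\theta_1<\dots<\theta_{k+1}$ be the midpoints of the gaps. Pay $\sum_{l<j}(r_1-\theta_l)$ for the report belonging to the $j$th set. Every false report then loses at least $1/(40k)$ in conditional expectation. This payment is a matrix $V$ of norm at most $d^2$. Along an $\eps$-step, $\langle V,X\rangle$ therefore changes by at most $(\eps d^2-\frac1{40k})\lambda<0$.

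(ii) Swapping with probability $z$ produces $(1-z)J(a)+zJ(b)=J(a+z(b-a))$, which gives the first claim. Now expand the $T$th tensor power of this matrix. The coefficient of $z^l(1-z)^{T-l}$ in $P(a)-P(a+z(b-a))$ is the sum of the losses from swapping on exactly $l$ tasks.

(iii) For a lie, let $\tau_s$ be the misreport probability at signal $s$, and put $t=(\tau_1+\tau_2)/2$ and $\nu=\tau_3+\tau_4$. Signals $1$ and $2$ each have probability below $\frac12$, so $\lambda\le t+\nu$. Using the row of report $1$, define the linear maps
\[
\chi(X)=12\big(X(1,\circ)-X(1,\bullet)\big),\qquad
\Pi(X)=\big(X(1,y)\big)_{y\in[k]}-3X(1,\bullet)\,u .
\]
Their operator norms are at most $17$ and $2$. From the table,
\[
\chi(J(x))=-1,\qquad\chi(D)=\nu,\qquad\Pi(J(x))=x-u/2,\qquad\|\Pi(D)-t(b-a)\|\le\nu .
\]
Let $X_j$ be the points of the cycle. Then $|\chi(X_j)+1|\le17\eps$ and $\nu_j\le\chi(X_{j+1})-\chi(X_j)+17\eps\lambda_j$. Hence $\nu_j\le51\eps$ and $\sum_j\nu_j\le17\eps\sum_j\lambda_j\le\frac12\sum_j\lambda_j$. It follows that $0<\sum_j\lambda_j\le2\sum_jt_j$.

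Put $x_j=\Pi(X_j)+u/2$. Then $\|x_j-a_j\|\le2\eps$, and the $j$th term on the left of~\eqref{eq:E3} is at most $2\eps\lambda_j+\nu_j$. So each term is at most $53\eps$, and their sum is at most $38\eps\sum_jt_j$. All three inequalities follow.
\end{proof}

\section{Missing proofs in Section~\ref{sec:char}}\label{app:undec}

Let $\cZ\subset\R^2$ be compact and $F:\cZ\to\R^2$ continuous. Write $\hat z=(z,\|z\|^2)$. Take $k=3$, and choose rational affine coordinates on $\R^3$ in which $\mathcal B$ contains $\hat z$ for all $z\in\cZ\cup F(\cZ)$.

\begin{lemma}\label{lem:orbit}
The problem defined by the arrows $(\hat z,\widehat{F(z)})$, $z\in\cZ$, is elicitable if and only if $F$ has no infinite forward orbit in $\cZ$.
\end{lemma}

\begin{proof}
Suppose it is elicitable. By Lemma~\ref{lem:embed}(ii) and compactness, $P(\hat z)-P(\widehat{F(z)})$ has a positive lower bound on $\cZ$. Since $P$ is bounded on $\mathcal B$, there is no infinite orbit.

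Conversely, suppose there is none, and extend $F$ continuously to $\R^2$. For some $m$, no sequence $z,F(z),\dots,F^m(z)$ stays within $1/m$ of $\cZ$. Otherwise a limit of the starting points would have an infinite orbit in $\cZ$. Put
\[
\psi(z)=\max\{0,1-m\operatorname{dist}(z,\cZ)\},\qquad
H_0(z)=\sum_{l\ge0}\prod_{j=0}^l\psi(F^j(z)).
\]
The terms with $l\ge m$ vanish, so $H_0$ is continuous, and $H_0(z)=1+H_0(F(z))$ on $\cZ$. Approximating $2H_0$ uniformly gives a polynomial $H$ with $H(z)\ge1+H(F(z))$ on $\cZ$.

For large $B$, the polynomial $\varphi(z,w)=H(z)+B(\|z\|^2-w)$ is convex on $\mathcal B$. Hence $\varphi(a+t(b-a))\le\varphi(a)-t$ for every arrow and all $t\in[0,1]$. Given an $\eps$-cycle of participant 1, inequality~\eqref{eq:E1} and a local bound on the Hessian of $\varphi$ yield
\[
\varphi(x_j+t_j(b_j-a_j))-\varphi(x_j)\le(-1+O(\eps))\,t_j .
\]
Summing and using~\eqref{eq:E3} gives $0\le(-1+O(\eps))\sum_jt_j$, with constants independent of the cycle. This is impossible for small $\eps$. Lemma~\ref{lem:embed}(i) and Theorem~\ref{thm:main} complete the proof.
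\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
(a) Let $F$ be an irrational rotation of the unit circle. The problem is not elicitable by Lemma~\ref{lem:orbit}. An exact cycle is an $\eps$-cycle for every $\eps$, so participant 2 has none. For participant 1, inequality~\eqref{eq:E2} would give $a_{j+1}=a_j+t_j(b_j-a_j)$. A chord meets the paraboloid only at its ends, so each $t_j$ is $0$ or $1$. They are not all zero, so $F$ would have a periodic point, which is false.

(b) Hooper~\cite{Hoo66} proved that it is undecidable whether a Turing machine has a configuration, with arbitrary state and arbitrary infinite tape, from which it never halts. We recall the standard reduction to piecewise affine maps~\cite{BBKPT01,Kari16}.

Let the states be integers and the symbols be $0,\dots,m-1$. The maps $\pi_\alpha(x)=(2\alpha+x)/(2m)$ send $[0,1]$ to disjoint closed subintervals of $[0,1]$. Encode a half-tape $\alpha_1\alpha_2\cdots$ by the unique point of $\bigcap_l\pi_{\alpha_1}\circ\dots\circ\pi_{\alpha_l}([0,1])$. Encode a configuration with state $q$ by $(2q+x,x')$, where $x$ encodes the tape to the left of the head and $x'$ encodes the rest. Let $\cZ$ be the union of the disjoint rectangles $(2q+\pi_\alpha([0,1]))\times\pi_{\alpha'}([0,1])$ for which the machine does not halt on reading $\alpha'$ in state $q$. A move removes and prepends symbols at the two half-tapes, so it acts on each rectangle by a rational affine map. This defines a continuous $F$ on $\cZ$.

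A configuration that never halts gives an infinite orbit. Conversely, take a point with an infinite orbit, and decode each coordinate into a finite or infinite string by inverting the maps $\pi_\alpha$ as long as possible. The orbit performs the machine's moves on these strings and never exhausts either one. Padding them arbitrarily gives a configuration that never halts.

A description of the resulting set $M$ by rational polynomial inequalities can be computed by quantifier elimination. Lemma~\ref{lem:orbit} completes the reduction.
\end{proof}

\section{Missing proofs in Section~\ref{sec:tasks}}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use Appendix~\ref{app:embed} with $k=d/2-2$. Put
\[
h=k-3\ge d/12,\qquad N=\lfloor\eps^{-1/6}\rfloor,\qquad m=\lfloor(N^h-1)/3\rfloor .
\]
For small $c$ we have $\log(m/2)=\Omega(d\log(1/\eps))$.

\medskip\noindent\emph{Coordinates.}
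Shift and rescale each coordinate so that $\mathcal B$ becomes $[-3,3]^2\times[0,hN^2]^{h+1}$. Write the new coordinates as $(\zeta,w,w')\in\R^2\times\R^h\times\R$. For $\bn\in[N]^h$, the plane with \emph{address} $\bn$ is given by $w=\bn$ and $w'=\|\bn\|^2$. The affine function
\[
\ell_{\bn}=w'-2\langle\bn,w\rangle+\|\bn\|^2
\]
equals $\|\bn-\bn'\|^2$ on the plane with address $\bn'$.

With respect to the original coordinates, $\zeta$ is $1200$-Lipschitz and $\ell_{\bn}$ is $O(d^4N^3)$-Lipschitz. Note that $\eps d^4N^3\le\sqrt c$. So, for small $c$, an error of $60\eps$ in \eqref{eq:E1}--\eqref{eq:E3} changes each $\ell_{\bn}$ by at most $1/10$, and changes $\zeta$ by at most $\eta=72000\eps$. Let $\rho=2\eta$. We may assume $\rho\le1/100$.

\medskip\noindent\emph{Construction.}
Assign distinct addresses to \emph{level points} $L_0,\dots,L_m$, each with $\zeta=0$, and to $2m$ \emph{gadgets} indexed by $l\in[m]$ and a sign. The gadget $(l,\pm)$ consists of three subsets of its plane:
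\[
\text{the center }C_l^\pm=\{\zeta=0\},\quad
\text{the annulus }W_l^\pm=\{\rho\le\|\zeta\|\le1\},\quad
\text{the rim }O_l^\pm=\{\|\zeta\|^2=4+\rho^2\}.
\]
We call the level points, centers, annuli and rims the \emph{parts}. Let $e_\theta=(\cos\theta,\sin\theta)$ and $e_\theta^\perp=(-\sin\theta,\cos\theta)$. For each $l\in[m]$, include the following arrows:
\begin{itemize}[nosep]
\item from $L_{l-1}$ to every point of $O_l^\pm$;
\item within each of the two gadgets, the \emph{tangent arrows} from $\rho e_\theta-2e_\theta^\perp$ to $\rho e_\theta+e_\theta^\perp$, for all $\theta$;
\item from every point of $W_l^\pm$ to $L_l$;
\item from $C_l^+$ to $L_0$, and from $L_m$ to $C_l^-$.
\end{itemize}
This set of arrows is compact. The tangent arrows start on the rim. Their segments cover the annulus and stay in $\{\|\zeta\|\ge\rho\}$.

\medskip\noindent\emph{The problem is $\eps$-acyclic.}
Lemma~\ref{lem:embed}(i) handles participant 2. Suppose participant 1 has an $\eps$-cycle, and apply Lemma~\ref{lem:embed}(iii). Order the parts as follows, breaking ties arbitrarily:
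\[
C_1^+,\dots,C_m^+,\ L_0,\ O_1^\pm,\ W_1^\pm,\ L_1,\ \dots,\ O_m^\pm,\ W_m^\pm,\ L_m,\ C_1^-,\dots,C_m^- .
\]
We claim that the part of $a_{j+1}$ is never earlier than that of $a_j$. Let $\bn$ be the address of $a_{j+1}$. By~\eqref{eq:E2},
\[
(1-t_j)\,\ell_{\bn}(a_j)+t_j\,\ell_{\bn}(b_j)\le1/10 .
\]
For a tangent arrow, this puts $a_{j+1}$ in the same gadget. Also $\|\zeta(a_{j+1})\|\ge\rho-\eta>0$, so $a_{j+1}$ lies in the rim or the annulus.

Any other arrow joins a level point and a gadget point; let $\zeta_0$ be the planar coordinate of the latter. Either $\bn$ is the address of $a_j$ and $t_j\le0.1$, or it is the address of $b_j$ and $t_j\ge0.9$. If $\bn$ is the address of the level point, then $a_{j+1}$ is that point. Otherwise
\[
0.9\|\zeta_0\|-\eta\le\|\zeta(a_{j+1})\|\le\|\zeta_0\|+\eta ,
\]
which puts $a_{j+1}$ in the same part as the gadget point. So $a_{j+1}$ lies in the part of $a_j$ or in the part of $b_j$, and the latter is later. This proves the claim.

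Since the sequence is cyclic, all the tails $a_j$ lie in one part. Let $\bn$ be its address. If the part is not a rim, every arrow starting there ends at another address, so $\ell_{\bn}(b_j)-\ell_{\bn}(a_j)\ge1$. Then~\eqref{eq:E3} gives the contradiction
\[
0=\sum_j\big(\ell_{\bn}(x_{j+1})-\ell_{\bn}(x_j)\big)\ge0.9\sum_jt_j>0 .
\]
If the part is a rim, all the arrows are tangent arrows, with angles $\theta_j$. By~\eqref{eq:E2} we have $\sqrt{\rho^2+(3t_j-2)^2}\ge2-\eta$, so $t_j\le0.1$. Put $\zeta_j=\zeta(x_j)$. By~\eqref{eq:E1}, $\|\zeta_j\|\le2.1$ and $\langle\zeta_j,e_{\theta_j}^\perp\rangle\le-1.9$. Hence $\|\zeta_j+3t_je_{\theta_j}^\perp\|^2\le\|\zeta_j\|^2-10t_j$, and therefore $\|\zeta_j+3t_je_{\theta_j}^\perp\|\le\|\zeta_j\|-2t_j$. Now~\eqref{eq:E3} gives the contradiction
\[
0=\sum_j\big(\|\zeta_{j+1}\|-\|\zeta_j\|\big)\le(\eta-2)\sum_jt_j<0 .
\]

\medskip\noindent\emph{Many tasks are needed.}
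Take a $T$-task mechanism that is strictly truthful, at least under consistent strategies. Let $P$ be as in Lemma~\ref{lem:embed}(ii), and put $\alpha_l=P(L_l)$ and $\gamma_l=\alpha_{l-1}-\alpha_l$. The arrows force
\[
\alpha_{l-1}>P>\alpha_l\ \text{ on }W_l^\pm,\qquad P(C_l^+)>\alpha_0,\qquad P(C_l^-)<\alpha_m .
\]
Fix a gadget $(l,\pm)$, and let $H(\zeta)$ be the restriction of $\alpha_{l-1}-P$ to its plane. This polynomial has degree at most $T$, and $0<H<\gamma_l$ on the annulus. We claim that
\begin{equation}\label{eq:center}
|H(0)|\le B\gamma_l,\qquad\text{where }B=
\begin{cases}
(1+\rho^2)^{T/2}&\text{in case (a)},\\[2pt]
\big(\frac{1+\rho}{1-\rho}\big)^{T/2}&\text{in case (b)}.
\end{cases}
\end{equation}

In case (b), write $\frac12(H(x,0)+H(-x,0))=H_1(x^2)$. Then $H_1$ has degree at most $T/2$ and is bounded by $\gamma_l$ on $[\rho^2,1]$. Among polynomials of a given degree bounded by $1$ on $[-1,1]$, the Chebyshev polynomial is largest in absolute value outside that interval. Hence
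\[
|H(0)|=|H_1(0)|\le\gamma_l\,\mathrm{Ch}_{\lfloor T/2\rfloor}\Big(\frac{1+\rho^2}{1-\rho^2}\Big)\le\gamma_l\Big(\frac{1+\rho}{1-\rho}\Big)^{T/2}.
\]

In case (a), consider $H(\rho e_\theta+(3z-2)e_\theta^\perp)$ as a polynomial in $z$. By Lemma~\ref{lem:embed}(ii), and because $H>0$ on the rim, it is a nonnegative combination of the polynomials $z^j(1-z)^{T-j}$. At the complex point $z=(2+\mathrm i\rho)/3$ we have $|z|\le\frac23\sqrt{1+\rho^2}$ and $|1-z|=\frac13\sqrt{1+\rho^2}$. Comparing term by term with $z=\frac23$ gives
\[
|H(\rho e_\theta+\mathrm i\rho e_\theta^\perp)|\le(1+\rho^2)^{T/2}H(\rho e_\theta)\le(1+\rho^2)^{T/2}\gamma_l .
\]
Now $e_\theta+\mathrm ie_\theta^\perp=\exp(-\mathrm i\theta)\,(1,\mathrm i)$. So the average of $H(\rho e_\theta+\mathrm i\rho e_\theta^\perp)$ over $\theta$ is $H(0)$. This proves~\eqref{eq:center}.

Applying~\eqref{eq:center} to both gadgets with index $l$, we obtain
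\[
0<\alpha_0-\alpha_m<P(C_l^+)-P(C_l^-)\le2B\gamma_l .
\]
Since $\sum_l\gamma_l=\alpha_0-\alpha_m$, summing over $l$ gives $B>m/2$. Thus $T=\Omega(\rho^{-2}\log(m/2))$ in case (a), and $T=\Omega(\rho^{-1}\log(m/2))$ in case (b). As $\rho=144000\eps$, both bounds hold for a small enough absolute constant $c$.
\end{proof}

\end{document}
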